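# Ergodicity of Configurational Temperature Control in Atomic and Molecular Fluids

Claude

*Autonomous unpublished manuscript*

ABSTRACT.

The configurational thermostat of Travis and Braga leaves the canonical distribution of constrained molecules stationary, but it has not been shown that a trajectory samples this distribution. We prove that it does once a single scalar noise, of any strength, is added to the equation for the thermostat variable. The equations for the positions and momenta are unchanged. The result holds for periodic Lennard-Jones fluids of rigid or semi-flexible molecules, with or without charges, and for the atomic fluid, at every temperature and density. The distribution converges in total variation for all initial momenta and all initial configurations outside a closed set of measure zero. For these fluids this proves a conjecture of Samoletov, Dettmann and Chaplain, up to an exceptional set that cannot be avoided.

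## 1. Introduction

A simulation at constant temperature is expected to give time averages equal to canonical averages. The familiar thermostats pursue this aim through the momenta, which is awkward in a flowing system whose streaming velocity is unknown. Rugh [1] and Butler *et al.* [2] showed how temperature can be measured from positions alone. Delhommelle and Evans [3] based a thermostat on this idea, and Lue *et al.* [4] extended it to constrained molecules.

Braga and Travis [5] then obtained an atomic configurational thermostat under which the canonical distribution is stationary. It is also a special case of the scheme of Samoletov, Dettmann and Chaplain (SDC) [6, 7]. Travis and Braga (TB) [8] carried it over to molecules with holonomic constraints. Their feedback displaces each molecule rigidly along the net force acting on it, so the constraints are respected automatically. They established stationarity and tested the method on *n*-decane.

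Stationarity does not imply correct sampling, as the Nosé-Hoover oscillator shows [9]. SDC therefore proposed adding noise to the thermostat variable alone. For the Braga-Travis equations they conjectured that the canonical measure is then the unique invariant measure [7, Sec. V].

The closest rigorous results concern thermostats that act on the momenta. Leimkuhler, Noorizadeh and Theil [10] proved ergodicity with a single noise for non-resonant harmonic systems, and Bajars, Frank and Leimkuhler [11] adapted such schemes to constraints. Constraints [12] and Lennard-Jones singularities [13, 14] have been treated rigorously when noise drives the momenta directly. We know of no proof that a configurational thermostat with a single noise samples an interacting fluid.

The difficulty is that the noise reaches the fluid along one direction only, and this direction moves no internal coordinate. Some potentials defeat the method. For a particle with $F=-r$, the Braga-Travis equations give $d(r\times p)/dt=-\zeta\,r\times p$, so the direction of the angular momentum is conserved whatever the thermostat variable $\zeta$ does.

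In this article we prove that the TB thermostat with one scalar noise converges to the canonical ensemble for fluids with repulsive cores. Near a collision of two sites, the thermostat supplies enough freedom to treat the two molecules as one. This permits an induction on the number of molecules. Polar coordinates at a collision are a classical device [15], and induction combined with algebraic genericity has a precedent in the theory of hard balls [16].

## 2. Microscopic Description of the Fluid

Consider $N$ molecules in a periodic box $\mathbb T=\mathbb R^3/\mathcal L$. Site $\alpha$ of molecule $i$ has mass $m_{i\alpha}$ and position $r_{i\alpha}=x_i+d_{i\alpha}$, with $d_{i1}=0$. We call site 1, which may be chosen freely, the *head*.

The constraints confine the offsets $w_i=(d_{i2},d_{i3},\dots)$ to a closed, connected, real-analytic submanifold $W_i$. We assume that $W_i$ is invariant under rotations and that no two sites coincide identically on it. For an atom, $W_i$ is a point. Write $w=(w_1,\dots,w_N)\in W=\prod_iW_i$.

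The potential energy is

$$\Phi=\Phi_{\rm int}(w)+\sum_{i<i'}\sum_{\alpha,\alpha'}u_{i\alpha,i'\alpha'}(r_{i\alpha}-r_{i'\alpha'}).\tag{1}$$

The intramolecular part is analytic on a connected open set $W^\circ\subset W$, has compact sublevel sets, and has an integrable Boltzmann factor. Each pair potential is even and analytic on $\mathbb T\setminus\{0\}$, and near the origin

$$u(x)=\psi(|x|)+h(x).\tag{2}$$

Here $h$ is analytic, and $\psi(r)$ is a polynomial in $1/r$ of degree $\kappa\ge1$, with positive leading coefficient and no constant term. The Lennard-Jones potential summed over periodic images has this form, with or without an Ewald-summed Coulomb term.

Let $P_i$ and $\pi$ be the momenta conjugate to $x_i$ and $w$. The kinetic energy $K=\sum_iK^{(i)}$ is a sum of positive definite quadratic forms, one for each molecule, whose coefficients depend only on $w$. Total momentum will be conserved, so we set it to zero and use $y_i=x_i-x_1$. Thus

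$$q=(y_2,\dots,y_N,w),\qquad p=(P_2,\dots,P_N,\pi),\qquad H=K+\Phi.$$

The set $\Omega$ on which $\Phi$ is finite is connected, since intermolecular collisions have codimension three.

### 2.1 Impulse response of systems with holonomic constraints

An impulse $J$ applied to the head of molecule $i$ changes the velocity of that head by $\Lambda_iJ$, where $\Lambda_i(w_i)=\partial^2K^{(i)}/\partial P_i^2$. This positive definite $3\times3$ matrix rotates with the molecule. We call the molecule *anisotropic* if $\Lambda_i$ is not a multiple of the identity for some $w_i$.

Constraints normally produce anisotropy.

- For a rigid molecule with its head away from the centre of mass, the response along the line to the centre of mass is strictly smaller than the transverse response.
- If the constraints are independent distance constraints and the head takes part in one or two of them, then $\Lambda_i$ is $I/m_{i1}$ minus a matrix of rank one or two. This covers a chain with fixed bonds and valence angles, such as *n*-decane, with a terminal site as head.

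We assume one of the following.

**(M)** At least two molecules are anisotropic; we label them $1$ and $N$. The others are arbitrary and may be atoms.

**(A)** There are $N\ge4$ atoms of arbitrary masses, with a common pair potential for which $\kappa\ge4$.

**Lemma 1.** *Let $A$ and $C$ be symmetric $3\times3$ matrices. If neither is scalar, or if $A$ has distinct eigenvalues, then $A+OCO^T$ has distinct eigenvalues for some rotation $O$.*

*Proof.* Diagonalize both matrices with eigenvalues in increasing order. The eigenvalue gaps then add, which suffices unless the same gap vanishes for both. In that case they are, up to scalars, $aee^T$ and $a'e'e'^T$ with $aa'>0$. Place the unit vectors $e,e'$ at $45^\circ$. The sum is zero on their normal, and is definite and non-scalar on their plane. ∎

## 3. A molecular thermostat with a single source of noise

Let $F_i$ be the net force on molecule $i$, $F^C_{i\alpha}$ the constraint force, and $\Delta=\sum_i\nabla^2_{x_i}\Phi$ the configurational Laplacian. The equations of motion are

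$$\dot r_{i\alpha}=\frac{p_{i\alpha}}{m_{i\alpha}}+\zeta F_i,\qquad \dot p_{i\alpha}=F_{i\alpha}+F^C_{i\alpha},\tag{3}$$

$$d\zeta=(\theta-\gamma\zeta)\,dt+\sqrt{2\gamma k_BT/Q}\;dB_t,\qquad \theta=\frac1Q\Big(\sum_iF_i^2-k_BT\Delta\Big),\tag{4}$$

where $B_t$ is a scalar Brownian motion. For $\gamma=0$ these are eqs. 40-42 of TB. For atoms and $\gamma>0$ they are the equations proposed in [7].

In the variables $(q,p)$, eq. 3 is the vector field $V+\zeta X$. Here $V$ is the Hamiltonian field of $H$, and $X$ translates the molecules at fixed $w$ and $p$. Since $Xy_i=F_i-F_1$ and $\sum_iF_i=0$,

$$X=-(G\nabla_y\Phi)\cdot\partial_y,\qquad G=I+\mathbf 1\mathbf 1^T,\tag{5}$$

where $G$ acts on the indices $2,\dots,N$. The generator of the state $\Gamma=(q,p,\zeta)$ is

$$L=V+\zeta X+\theta\,\partial_\zeta+\gamma\Big(\frac{k_BT}{Q}\partial_\zeta^2-\zeta\partial_\zeta\Big).\tag{6}$$

Because $Q\theta=-X\Phi+k_BT\operatorname{div}X$, the field $V+\zeta X+\theta\partial_\zeta$ is divergence free with respect to the canonical measure

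$$d\mu\propto\exp\left[-\left(H+Q\zeta^2/2\right)/k_BT\right]dq\,dp\,d\zeta .\tag{7}$$

The last term of eq. 6 is symmetric with respect to $\mu$, so $\mu$ satisfies the stationary Fokker-Planck equation. This is the property established in [7, 8].

To go further we must show that a) the noise spreads to every degree of freedom, b) solutions exist for all time, and c) their distribution converges to $\mu$. Most of the work lies in a).

## 4. Validation of the bracket condition

Let $\mathfrak g$ be the real span of $X$ and all commutators $[Z_1,[Z_2,\dots,[Z_s,X]\dots]]$ with $Z_i\in\{V,X\}$.

**Proposition.** *Under (M) or (A) there is an open set $\Omega'\subset\Omega$ such that $\mathfrak g$ spans the tangent space at $(q,p)$ for every $q\in\Omega'$ and every $p$. The complement of $\Omega'$ is locally contained in the zero set of a nonzero analytic function.*

### 4.1 Algebraic preliminaries

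For a connected coordinate domain $D$ of positions, let $\mathbb K(D)$ be the field of quotients of analytic functions on $D$. Let $\mathcal I$ be the set of finite linear combinations of elements of $\mathfrak g$ whose coefficients are polynomials in $p$ over $\mathbb K(D)$. The Jacobi and Leibniz rules give

$$[V,\mathcal I]\subset\mathcal I,\qquad[\mathcal I,\mathcal I]\subset\mathcal I.\tag{8}$$

In particular, if a coordinate field lies in $\mathcal I$, then $\mathcal I$ is closed under differentiation with respect to that coordinate.

We call $(V,X)$ *full* on $D$ if $\mathcal I$ contains every coordinate field. This property is unaffected by analytic changes of the position coordinates, and by linear changes of the momenta that depend analytically on position.

**Lemma 2.** *If $D'\subset D$ is nonempty, open and connected, then fullness on $D'$ and on $D$ are equivalent.*

*Proof.* Identities on $D$ restrict to $D'$. Conversely, take an identity on $D'$ that expresses a coordinate field through finitely many elements of $\mathfrak g$. Comparing monomials in $p$ shows that the coefficients solve a finite linear system with entries in $\mathbb K(D)$. A linear system that is solvable in the larger field $\mathbb K(D')$ is solvable in $\mathbb K(D)$. ∎

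Fullness on one small domain therefore spreads over a connected configuration space. Clearing denominators then gives the Proposition. We may shrink domains freely.

The next lemma is a form of the usual Wronskian argument.

**Lemma 3.** *Let $D=(-\varepsilon,\varepsilon)\times D_1$ have first coordinate $r$, and suppose $\partial_r\in\mathcal I$. Let $Z$ be a field, polynomial in $p$, that becomes analytic on $D$ after multiplication by a power of $r$. Write $Z=\sum_sr^sZ_s$ with $Z_s$ independent of $r$. Then $Z\in\mathcal I$ if and only if every $Z_s\in\mathcal I$.*

*Proof.* We may assume that $Z$ is analytic. Regard each field as the column of its finitely many coefficients. Choose $E_1,\dots,E_t$ among the $Z_s$ to be a basis of their span over $\mathbb K(D_1)$.

All minors of order $t+1$ of $(E_1,\dots,E_t,Z_s)$ vanish. The corresponding minors with $\partial_r^aZ$ as last column thus have zero Taylor series in $r$. Hence every $\partial_r^aZ$ lies in the $\mathbb K(D)$-span of the $E_i$.

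Conversely, each $E_i$ is a multiple of some $\partial_r^aZ$ at $r=0$. These $t$ derivatives have a minor of order $t$ that is nonzero at $r=0$, so they span the same space as the $E_i$. The claim follows because $\mathcal I$ is closed under $\partial_r$. ∎

### 4.2 Merging the molecules

For $1\le k\le N$, define *stage $k$* by joining the heads of the $j=N-k+1$ molecules $1,k+1,\dots,N$ at one point. Its positions are $(y_2,\dots,y_k,w)$, and its other ingredients are as follows.

- $\Phi_k$ is $\Phi$ at $y_{k+1}=\dots=y_N=0$, with the terms $\psi$ between joined heads deleted.
- $K_k$ is the minimum of $K$ over $P_{k+1},\dots,P_N$.
- $V_k$ is the Hamiltonian field of $K_k+\Phi_k$.
- $X_k=-(G_k\nabla_y\Phi_k)\cdot\partial_y$, with $G_k=I+j^{-1}\mathbf 1\mathbf 1^T$.

Stage $N$ is the original system. Minimizing $\frac12\sum_iP_i\cdot\Lambda_iP_i$ subject to $\sum_iP_i=0$ gives, for $k\ge2$,

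$$\frac{\partial^2K_k}{\partial P_k^2}=\Lambda_k+\Big(\Lambda_1^{-1}+\sum_{i>k}\Lambda_i^{-1}\Big)^{-1}.\tag{9}$$

We restrict $w$ to a small ball in $W^\circ$ on which three conditions hold.

(i) When all heads are joined, no other pair of sites coincides in $\mathbb T$.

(ii) The points $d_{i\alpha'}-d_{2\alpha}$, $i\ne2$, are distinct in $\mathbb T$, apart from repetitions caused by $d_{i1}=0$.

(iii) In case (M), the matrix in eq. 9 has distinct eigenvalues for every $k\ge2$.

Such a ball exists because each possible failure is an analytic condition that does not hold identically on the connected manifold $W$. For (i) and (ii), rotate one molecule. For (iii) with $k=N$, apply Lemma 1 to $\Lambda_1$ and $\Lambda_N$. For $k<N$, apply it first to $\Lambda_1^{-1}$ and $\Lambda_N^{-1}$, and then as each further matrix is added.

With $w$ in this ball, the collision-free configurations of stage $k$ form a connected set $\Omega_k$. We prove by induction that $(V_k,X_k)$ is full on $\Omega_k$, starting from $k=2$ in case (M) and $k=4$ in case (A).

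### 4.3 Equations of motion near a collision

Fix $k$, and write $V,X,K,\mathcal I$ for the objects of stage $k$. Write $V',X'$ for the fields of stage $k-1$. Near $y_k=0$ introduce

$$y=y_k,\qquad z_l=y_l-\frac{y}{j+1}\quad(2\le l<k),\qquad z=(z_2,\dots,z_{k-1},w).$$

The conjugate momenta are $P=P_k+\sum_lP_l/(j+1)$ and $p'=(P_2,\dots,P_{k-1},\pi)$. This change makes $G_k$ block diagonal, with blocks $b=1+1/j$ and $G_{k-1}$. Near a point with $y=0$ and $z\in\Omega_{k-1}$ we have

$$\Phi_k=\psi(|y|)+R(y,z),\qquad X=-b\,\nabla_y\Phi_k\cdot\partial_y-(G_{k-1}\nabla_zR)\cdot\partial_z.\tag{10}$$

Here $\psi$ is the sum of the singular terms between head $k$ and the joined heads, $R$ is analytic, and $R(0,z)=\Phi_{k-1}(z)$. The last term of $X$ moves only the $z_l$, and equals $X'$ at $y=0$.

Put $y=rn$ with $|n|=1$, and let $\kappa$ be the degree of $\psi$. Then

$$f(r):=-\psi'(r)=c\,r^{-\kappa-1}(1+O(r)),\qquad c>0,$$

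and $f$ contains only powers $r^s$ with $s\le-2$. The field $X/(Xr)$ belongs to $\mathcal I$ and is analytic across $r=0$. Its integral curves satisfy

$$\frac{dn}{dr}=-\frac{(\nabla_yR)_\perp}{r\,(f-n\cdot\nabla_yR)},\qquad \frac{dz}{dr}=\frac{r^{\kappa+1}}{bc}X'(z)+O(r^{\kappa+2}),\tag{11}$$

where $\perp$ denotes the part perpendicular to the direction of collision.

Label each curve by the values $(\nu,\sigma)$ of $(n,z)$ at $r=0$. Then $(r,\nu,\sigma)$ are analytic coordinates in which $X/(Xr)=\partial_r$, so $\partial_r\in\mathcal I$. Moreover

$$n=\nu+O(r^{\kappa+1}),\qquad z=\sigma+\frac{r^{\kappa+2}}{(\kappa+2)bc}X'(\sigma)+O(r^{\kappa+3}),\tag{12}$$

and the $w$ components of $z$ and $\sigma$ agree exactly. We keep $(P,p')$ as the remaining coordinates. By Lemma 2, it suffices to prove fullness on a small domain containing points with $r=0$.

Let $v=\partial K/\partial P$ and $\Lambda=\partial v/\partial P$, which is the matrix in eq. 9. Hamilton's equations give $Vr=n\cdot v$ and $Vn=v_\perp/r$. Together with eq. 12, this yields

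$$\begin{aligned}
V\nu&=\frac{v-(\nu\cdot v)\nu}{r}+O(r^\kappa),\\
V\sigma&=\frac{\partial K}{\partial p'}-\frac{r^{\kappa+1}}{bc}(\nu\cdot v)X'(\sigma)+O(r^{\kappa+2}),\\
VP&=f(r)\,\nu+O(1),\\
Vp'&=-\nabla_zK-\nabla_zR(r\nu,\sigma)+O(r^{\kappa+2}).
\end{aligned}\tag{13}$$

All remainders are analytic. The last two do not depend on the momenta.

Expand $V=(Vr)\partial_r+\sum_sr^sY_s$, where the $Y_s$ do not depend on $r$. By eq. 8, $\sum_ss\,r^sY_s\in\mathcal I$. Using Lemma 3 in both directions gives

$$Y_s\in\mathcal I\quad(s\ne0),\qquad V-Y_0\in\mathcal I.\tag{14}$$

### 4.4 Impulses at the point of contact

For a vector function $g(\nu,\sigma)$, write $J[g]=g\cdot\partial_P$. Eqs. 13 and 14 show that $\mathcal I$ contains

$$Y_{-\kappa-1}=c\,J[\nu],\qquad Y_{-1}=v_\perp\cdot\partial_\nu .$$

Let $Dg$ denote the derivative of $g$ with respect to $\nu$. Direct calculation gives

$$[J[g],Y_{-1}]=(\Lambda g)_\perp\cdot\partial_\nu-J[Dg\,v_\perp],\tag{15}$$

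$$\big[J[\tilde g],[J[g],Y_{-1}]\big]=-J\big[Dg\,(\Lambda\tilde g)_\perp+D\tilde g\,(\Lambda g)_\perp\big].\tag{16}$$

We use these identities to produce impulses in all three directions.

*Case (M).* Take $\tilde g=\nu$ and $g=\Lambda^s\nu$. The argument of $J$ on the right of eq. 16 is

$$2\Lambda^{s+1}\nu-(\nu\cdot\Lambda\nu)\Lambda^s\nu-(\nu\cdot\Lambda^{s+1}\nu)\nu .$$

The choices $s=0$ and $s=1$ put $J[\Lambda\nu]$ and $J[\Lambda^2\nu]$ in $\mathcal I$. By (iii) and the Vandermonde formula, $\det(\nu,\Lambda\nu,\Lambda^2\nu)$ is not identically zero.

*Case (A).* Here $\Lambda$ is scalar, and we use instead the tidal force of the other atoms. Up to terms independent of $y$,

$$R=j\,h(y)+\sum_{l=2}^{k-1}\Big[j\,u\Big(z_l+\frac{y}{j+1}\Big)+u\Big(z_l-\frac{jy}{j+1}\Big)\Big].\tag{17}$$

Since $h$ is even, $\nabla_yR(0,z)=0$ for all $z$. The Hessian in $y$ at $y=0$ is

$$S(z)=j\,\nabla\nabla h(0)+\frac{j}{j+1}\sum_{l=2}^{k-1}\nabla\nabla u(z_l).$$

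Eq. 11 now gives

$$n=\nu-\frac{r^{\kappa+2}}{(\kappa+2)c}(S\nu)_\perp+O(r^{\kappa+3}).$$

Substitute this in $VP=fn-\nabla_yR$. The other three lines of eq. 13 have no term of order $r$, so

$$Y_1=-J\Big[S\nu+\frac{(S\nu)_\perp}{\kappa+2}\Big].$$

Hence $J[S\nu]\in\mathcal I$. Eq. 16 with $g=\tilde g=S\nu$ then gives $J[S^2\nu]\in\mathcal I$.

For a unit vector $e$ and small $\rho$, the leading part of $\nabla\nabla u(\rho e)$ is a positive multiple of $\rho^{-\kappa-2}[(\kappa+2)ee^T-I]$. As $k\ge4$, we may place $z_2$ and $z_3$ at the same small distance from the origin and at $45^\circ$ to each other. Then $S$ has distinct eigenvalues, as in Lemma 1. By analyticity, $\det(\nu,S\nu,S^2\nu)$ does not vanish identically on any open set.

In both cases, therefore, all components of $\partial_P$ lie in $\mathcal I$. Eq. 15 with constant $g$ then supplies $\partial_\nu$, since $\Lambda$ is invertible. Thus

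$$\partial_r,\ \partial_\nu,\ \partial_P\in\mathcal I.\tag{18}$$

### 4.5 Removal of one molecule

We now recover both fields of stage $k-1$. For a constant vector $e$, eq. 13 gives

$$[J[e],Y_{\kappa+1}]=-\frac{\nu\cdot\Lambda e}{bc}\,X'(\sigma)+(\text{terms along }\partial_\nu).$$

Hence $X'\in\mathcal I$.

Next, let $P_*(w,p')$ be the solution of $v=0$. It is linear in $p'$ and minimizes $K$ over $P$. The derivatives of $K$ with respect to $w$ and $p'$ at $P_*$ are therefore those of $K_{k-1}$. By eq. 13, substituting $P=P_*$ in $Y_0$ gives $V'$, up to terms along $\partial_P$.

By Taylor's formula, this substitution changes $Y_0$ by a finite combination of its $P$-derivatives, with polynomial coefficients. Those derivatives lie in $\mathcal I$ by eqs. 8, 14 and 18. Consequently $V-V'\in\mathcal I$, and so $[V',\mathcal I]\subset\mathcal I$.

It follows that $\mathcal I$ contains $X'$ and all its iterated commutators with $V'$ and $X'$. If stage $k-1$ is full, then $\partial_\sigma,\partial_{p'}\in\mathcal I$. With eq. 18, stage $k$ is full.

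### 4.6 The starting stage

It suffices to show that $\mathcal I$ contains all momentum directions. Their commutators with $V$ then give all position directions, because $\partial^2K/\partial p^2$ is invertible.

*Case (M), $k=2$.* Here $\sigma=z=w$, so eq. 18 gives $\partial_y\in\mathcal I$. Since $K$ does not depend on $y$, repeated commutators with $V$ give

$$(\partial_y^a\nabla_q\Phi_2)\cdot\partial_p\in\mathcal I\qquad\text{for all multi-indices with }|a|\ge1.$$

Suppose that these fields do not span the momentum directions. At some $(y,w)$ there is then a nonzero tangent vector $\xi=(\delta y,\delta w)$ with $\partial_y^a(\xi\cdot\nabla_q\Phi_2)=0$ for all $|a|\ge1$. By analyticity, $\xi\cdot\nabla_q\Phi_2$ is constant in $y$ on the torus minus the collision points.

By (ii), near the collision point $y_*=d_{i\alpha'}-d_{2\alpha}$ this function equals

$$\psi'(|y-y_*|)\,\frac{y-y_*}{|y-y_*|}\cdot(\delta y-\delta d_{i\alpha'}+\delta d_{2\alpha})+O(1),$$

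where $\psi$ is the singular part belonging to that point. Boundedness forces $\delta y=\delta d_{i\alpha'}-\delta d_{2\alpha}$ for every such pair of sites.

Taking both sites to be heads gives $\delta y=0$. Taking one of them to be a head shows that every $\delta d$ vanishes. Thus $\xi=0$, a contradiction.

*Case (A), $k=4$.* Since $\kappa\ge4$, eqs. 13, 14, 17 and 18 show that for $s=2$ and $s=4$,

$$\sum_{l=2,3}(\nu\cdot\nabla)^s\nabla u(\sigma_l)\cdot\partial_{P_l}\in\mathcal I.\tag{19}$$

We have divided here by the nonzero factor $(j+j^s)/[s!(j+1)^s]$. All $\nu$-derivatives of these fields also lie in $\mathcal I$.

Suppose that they do not span the six directions $\partial_{P_2},\partial_{P_3}$. By analyticity in $\nu$ and $\sigma$, for every pair of nonzero $\sigma_2,\sigma_3$ there is then $(\xi_2,\xi_3)\ne0$ such that

$$\nabla^s(\xi_2\cdot\nabla u)(\sigma_2)=-\nabla^s(\xi_3\cdot\nabla u)(\sigma_3),\qquad s=2,4,\tag{20}$$

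where $\nabla^s$ is the tensor of $s$th derivatives.

For small $x$, the norm of $\nabla^s(\xi\cdot\nabla u)(x)$ lies between two positive multiples of $|\xi||x|^{-\kappa-s-1}$. For the lower bound, contract the leading term $s-1$ times with $x$. By Euler's relation, the result is a nonzero multiple of the invertible matrix $\nabla\nabla|x|^{-\kappa}$ applied to $\xi$.

Eq. 20 thus requires both $\xi_l$ to be nonzero, and $|\xi_2|/|\xi_3|$ to be comparable with both $(|\sigma_2|/|\sigma_3|)^{\kappa+3}$ and $(|\sigma_2|/|\sigma_3|)^{\kappa+5}$. This is impossible when $|\sigma_2|\ll|\sigma_3|\ll1$.

The induction now shows that stage $N$ is full, and Lemma 2 gives the Proposition. ∎

## 5. Results

**Theorem.** *Assume (M) or (A), and let $T,Q,\gamma>0$. The measure $\mu$ is invariant under eqs. 3-4. For every initial state with $q\in\Omega'$, and arbitrary $p$ and $\zeta$, the solution exists for all time, and:*

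*(a) the distribution of $\Gamma_t$ converges to $\mu$ in total variation;*

*(b) for every continuous $\mu$-integrable observable $A$, almost surely*

$$\frac1t\int_0^tA(\Gamma_s)\,ds\longrightarrow\int A\,d\mu .$$

*In particular, $\mu$ is the only invariant probability measure concentrated over $\Omega'$, and the only one with a density.*

*Proof. Existence and invariance.* The function $\mathcal E=H+Q\zeta^2/2-\min\Phi$ has compact sublevel sets, and

$$L\mathcal E=-k_BT\zeta\Delta-\gamma Q\zeta^2+\gamma k_BT.\tag{21}$$

This is $\mu$-integrable, because $\Delta$ has only power singularities, at which the Boltzmann factor vanishes exponentially.

Fix a level $E$. Multiply $X$ by a smooth, compactly supported function of $q$ that equals one near $\{\Phi-\min\Phi\le E\}$. Redefine $\theta$ by $Q\theta=-X\Phi+k_BT\operatorname{div}X$. For the modified generator, $L\mathcal E$ is bounded above, so the modified process exists for all time.

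The modified generator also satisfies $\int LA\,d\mu=0$ for all smooth, compactly supported $A$. By Echeverría's theorem [17, Thm. 4.9.17], this identity yields a stationary solution of the martingale problem with distribution $\mu$. Uniqueness of solutions makes $\mu$ invariant for the modified process.

The two processes agree until the first time $\tau_E$ at which $\mathcal E\ge E$. The original process, started from $\mu$ and killed at $\tau_E$, therefore has distribution at most $\mu$ at all times. For $E>E_0$, Dynkin's formula gives

$$E\;\mathbb P_\mu\big(\mathcal E(\Gamma_0)\le E_0,\ \tau_E\le t\big)\le E_0+t\int|L\mathcal E|\,d\mu.$$

Let $E\to\infty$ and then $E_0\to\infty$. The solution exists for all time from $\mu$-almost every state, and $\mu$ is invariant. Distributions with a density consequently retain one.

*Densities.* The drift is $Z_0=V+\zeta X+(\theta-\gamma\zeta)\partial_\zeta$. We have $[\partial_\zeta,Z_0]=X-\gamma\partial_\zeta$ and, for $Z\in\mathfrak g$,

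$$[V,Z]=[Z_0,Z]-\zeta[X,Z]+(Z\theta)\partial_\zeta .$$

By the Proposition, $\partial_\zeta$ and its iterated commutators with $Z_0$ and $\partial_\zeta$ span the tangent space whenever $q\in\Omega'$. This is Hörmander's condition.

For smooth coefficients with bounded derivatives, Hörmander's condition at the starting point implies a density at positive times [18, Thm. 2.3.2]. Apply this after cutting off the coefficients outside a coordinate neighbourhood of the starting point. The distribution at a small time then has a density, except for a part whose mass tends to zero with the time.

By the first step, the solution from any state over $\Omega'$ therefore exists for all time and has a density for every $t>0$.

*Uniqueness.* Let $\mathcal P_t$ evolve densities relative to $\mu$, and let $\varrho$ be an invariant density. Since $\mathcal P_t$ is positive and $\mathcal P_t1=1$, we have $\mathcal P_t(\varrho-a)_+\ge(\varrho-a)_+$ for any constant $a$. The two sides have equal integrals, so they are equal. Taking the limit of $\min\{1,n(\varrho-a)_+\}$ as $n\to\infty$ shows that the indicator $\chi$ of $\{\varrho>a\}$ is invariant.

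Thus $L^\dagger\chi=0$ in the sense of distributions, where $L^\dagger$ is eq. 6 with the sign of $V+\zeta X+\theta\partial_\zeta$ reversed. The same commutators are available for $L^\dagger$, so Hörmander's hypoellipticity theorem [19] makes $\chi$ smooth over $\Omega'$. An indicator that is smooth is locally constant. Hence $\chi$ agrees almost everywhere with a function of $q$ alone.

On the whole state space, the equation $L^\dagger\chi=0$ now reads

$$\Big(\frac{\partial K}{\partial p}+\zeta X\Big)\cdot\nabla_q\chi=0\qquad\text{for all }p\text{ and }\zeta.$$

Therefore $\nabla_q\chi=0$ on the connected set $\Omega$. Since $a$ was arbitrary, $\varrho=1$.

*Convergence.* We use the theorem of Pichór and Rudnicki [20]. It concerns a strongly continuous Markov semigroup on $L^1$ with a unique invariant density that is positive almost everywhere. If some operator of the semigroup dominates a nonzero integral operator with nonnegative kernel, then every density converges in $L^1$ to the invariant one.

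The preceding steps verify these hypotheses for $\mathcal P_t$. Applying the theorem to the density at time 1 proves (a).

The stationary process is then ergodic, so Birkhoff's theorem gives (b) for $\mu$-almost every initial state. The existence of a density at time 1 extends this to every state over $\Omega'$. Finally, integrating (a) against an invariant measure gives the uniqueness statement. ∎

The Proposition also has a consequence for the original deterministic equations.

**Corollary.** *Assume (M) or (A), and let $\gamma=0$. At zero total momentum, every locally integrable function $A(q,p)$ that is conserved in the sense of distributions is constant.*

*Proof.* The identity $(V+\zeta X)A=0$ for all $\zeta$ gives $VA=XA=0$. Thus $\mathfrak g$ annihilates $A$, which is therefore locally constant over $\Omega'$ and depends only on $q$. Then $VA=0$ gives $\nabla_qA=0$ on $\Omega$. ∎

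## 6. Discussion and Conclusion

We have strengthened the result of TB from stationarity of the canonical distribution to convergence towards it. The noise may be arbitrarily weak, and there is one noise source regardless of the size of the system. The feedback still uses only net molecular forces, makes no reference to velocities, and preserves the constraints and the total momentum.

Although the thermostat only translates whole molecules, the Theorem shows that it brings rotations, torsions and momenta to equilibrium. It applies, for example, to two or more constrained *n*-decane molecules with Lennard-Jones sites, in a periodic box of any size.

Some initial states must be excluded. If $q$ minimizes $\Phi$ and $p=0$, then both $V$ and $X$ vanish. The molecules never move, and $\zeta$ relaxes to a shifted Gaussian distribution, which gives a second, singular invariant measure. The SDC conjecture therefore cannot hold literally. For the fluids considered here, the Theorem proves it at fixed total momentum once a null set of configurations is removed.

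Several questions remain open. We have obtained no rate of convergence, and the Corollary does not establish ergodicity at $\gamma=0$, where an invariant might depend on $\zeta$. Analyticity is essential to the argument, so truncated potentials, including the WCA potential of the TB simulations, are not covered. Neither are systems outside (M) and (A), such as a fluid of wholly unconstrained molecules. Finally, our results concern equilibrium. The existence and uniqueness of a steady state under shear, where configurational control is most useful, is the natural next problem.

REFERENCES

1. H. H. Rugh, Phys. Rev. Lett. **78**, 772 (1997).
2. B. D. Butler, G. Ayton, O. G. Jepps and D. J. Evans, J. Chem. Phys. **109**, 6519 (1998).
3. J. Delhommelle and D. J. Evans, Mol. Phys. **99**, 1825 (2001).
4. L. Lue, O. G. Jepps, J. Delhommelle and D. J. Evans, Mol. Phys. **100**, 2387 (2002).
5. C. Braga and K. P. Travis, J. Chem. Phys. **123**, 134101 (2005).
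6. A. A. Samoletov, C. P. Dettmann and M. A. J. Chaplain, J. Stat. Phys. **128**, 1321 (2007).
7. A. A. Samoletov, C. P. Dettmann and M. A. J. Chaplain, *Notes on configurational thermostat schemes*, arXiv:1105.2553.
8. K. P. Travis and C. Braga, J. Chem. Phys. **128**, 014111 (2008); arXiv:0709.1575.
9. F. Legoll, M. Luskin and R. Moeckel, Arch. Ration. Mech. Anal. **184**, 449 (2007).
10. B. Leimkuhler, E. Noorizadeh and F. Theil, J. Stat. Phys. **135**, 261 (2009).
11. J. Bajars, J. Frank and B. Leimkuhler, Eur. Phys. J. Special Topics **200**, 131 (2011).
12. T. Lelièvre, M. Rousset and G. Stoltz, *Langevin dynamics with constraints and computation of free energy differences*, arXiv:1006.4914.
13. D. P. Herzog and J. C. Mattingly, *Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials*, arXiv:1711.02250.
14. D. P. Herzog, *Exponential relaxation of the Nosé-Hoover equation under Brownian heating*, arXiv:1804.05153.
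15. R. McGehee, Invent. Math. **27**, 191 (1974).
16. N. Simányi and D. Szász, Ann. Math. **149**, 35 (1999).
17. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).
18. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006).
19. L. Hörmander, Acta Math. **119**, 147 (1967).
20. K. Pichór and R. Rudnicki, J. Math. Anal. Appl. **249**, 668 (2000).
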